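# Correlations of the open XXX chain do not see a triangular far boundary: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niccoli showed that adding a raising operator at the far end of the open antiferromagnetic XXX chain does not change the zero-temperature correlation functions in the thermodynamic limit. His proof computes the correlation functions by separation of variables. We give a short, self-contained proof from two commutators, slow spin rotations and a Lee–Yang monotonicity inequality. It covers all nonzero real boundary fields and both parities of the length whenever the correlation functions are defined, and it gives a rate of convergence.

## 1. Introduction

Let $h,k\in\mathbb R\setminus\{0\}$, $\beta\in\mathbb C$ and $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. Consider

$$
H=\sum_{j=1}^{N-1}\vec\sigma_j\cdot\vec\sigma_{j+1}+h\sigma_1^z+k\sigma_N^z,
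\qquad \bar H=H+\beta\sigma_N^+ .
$$

In the notation of [1], $h=\eta/\bar\zeta_-$, $k=\eta/\bar\zeta_+$ and $\beta=k\bar{\mathsf b}_+$. The reality conditions there say exactly that $h$ and $k$ are real.

The operator $H$ conserves $S^z=\sum_j\sigma_j^z$, and $\sigma_N^+$ raises it. So $\bar H$ is block triangular and has the same spectrum as $H$. Let $E$ be the lowest eigenvalue, and let $L,R$ be left and right eigenvectors of $\bar H$ for $E$. When $E$ is simple, the zero-temperature correlation functions are

$$
\langle O\rangle_\beta=\frac{\langle L|O|R\rangle}{\langle L|R\rangle},\qquad \langle O\rangle=\langle O\rangle_0 .
$$

Put $\xi=1/h+1/k$. Call the chain *frustrated* if $(-1)^Nhk>0$. Call it *resonant* if it is frustrated and either $N$ is odd and $\xi=0$, or $N$ is even and $|\xi|=1$. Lemma 1 shows that $E$ is simple except at resonance. At resonance $\langle L|R\rangle=0$ for $\beta\ne0$, so the correlation functions are undefined.

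**Theorem.** *Fix $h,k,\beta$ and $\ell$. There is a constant $C$ such that, for every non-resonant $N\ge\max(\ell,2)$ and every operator $O$ on the sites $1,\dots,\ell$,*

$$
|\langle O\rangle_\beta-\langle O\rangle|\le C\|O\|\cdot
\begin{cases}N^{-1}&\text{if the chain is unfrustrated,}\\ (N^{-1}\log N)^{1/4}&\text{if it is frustrated.}\end{cases}
$$

Thus the correlation functions of $\bar H$ and $H$ coincide in the thermodynamic limit, along any sequence of lengths. This is Theorem 6.1 of [1], its main theorem. As in [1], the non-diagonal chains considered there reduce to $\bar H$ by conjugating every spin with one fixed matrix. The evaluation of the limit for $H$ itself as a multiple integral is a separate, earlier result [2], which we neither use nor reprove.

**Previous work.** To my knowledge, the proof in [1] is the only one. It needs:

- a separation-of-variables basis and a $TQ$-equation;
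- a boundary–bulk decomposition of separate states, and the action of local operators on them;
- the determinant formulae for scalar products from [3];
- the asymptotics of those determinants, through the density of Bethe roots and the inverse Gaudin matrix, with boundary roots discussed separately in a remark.

The later XXZ and XYZ results [4] use the same framework. Two recent papers treat related questions by other methods. The paper [5] gives finite-size determinants for boundary one-point functions. The paper [6] proves convergence of XXZ ground states without boundary fields, using delocalisation of height functions.

**What is new.** Our proof uses none of the steps listed above. Its only outside inputs are textbook facts: Perron–Frobenius, Trotter's formula, perturbation of a simple eigenvalue, the Gauss–Lucas and Hurwitz theorems, and Newton's inequalities. The rates and the exact exceptional set also go beyond [1].

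The idea is that a single number $u$, the linear response of $\sigma_1^-$ to the far field, controls every correction (Sections 4 and 5). A variational estimate gives $u=O(1/N)$ for the unfrustrated chain (Section 3). A sum rule then lets us bound $u$ for the frustrated chain by comparison with the unfrustrated one (Section 6).

**Credit for ingredients.** The operator $Y$ below is the bilocal charge that Frassek [7] used to relate the eigenvectors of diagonal and triangular chains. The Lee–Yang property of Heisenberg models, proved by contractions, is due to Asano and to Suzuki and Fisher [8]; see also [9]. Deriving monotonicity from stable polynomials follows ideas of Borcea, Brändén and Liggett [10]. The twist argument is that of Bloch and of Lieb, Schultz and Mattis [12], and the sign convention is Marshall's [13]. Ground-state magnetisations, which appear in Lemma 1, were studied by Bethe ansatz in [14].

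Throughout, $C$ denotes positive constants depending only on $h,k,\beta,\ell$. In estimates we may assume that $N$ is large.

## 2. Two commutators

Put $s_j^\pm=(-1)^{j-1}\sigma_j^\pm$. Matrix entries always refer to the product basis in which $|{\uparrow}\rangle_j$ is multiplied by $(-1)^{j-1}$, so that $s_j^\pm$ have entries $0$ and $1$. We have

$$
\vec\sigma_j\cdot\vec\sigma_{j+1}=\sigma_j^z\sigma_{j+1}^z-2(s_j^+s_{j+1}^-+s_j^-s_{j+1}^+).
$$

By Perron–Frobenius, the lowest eigenvalue $E_M$ of $H$ in the sector $S^z=M$ is simple within that sector, with a positive eigenvector $\psi_M$.

Define $S^+=\sum_j\sigma_j^+$ and $Y=\sum_j\sigma_j^+\big(1/k+\sum_{i>j}\sigma_i^z\big)$. Then

$$
[H,S^+]=2h\sigma_1^++2k\sigma_N^+,\qquad [H,Y]=2h\,\sigma_1^+(\xi+S^z+1). \tag{1}
$$

The first identity follows from the $SU(2)$ invariance of the bonds. For the second, $Y-\sigma_j^+\sigma_{j+1}^z$ is symmetric in the sites $j$ and $j+1$. Hence

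$$
[\vec\sigma_j\cdot\vec\sigma_{j+1},Y]=[\vec\sigma_j\cdot\vec\sigma_{j+1},\sigma_j^+\sigma_{j+1}^z]=2(\sigma_j^+-\sigma_{j+1}^+).
$$

These terms telescope. The two fields contribute $2\sigma_N^+$ and $2h\sigma_1^+(1/k+S^z+1)$, which gives (1).

**Lemma 1.** *If the chain is not resonant, $E$ is simple. Its sector $M_*$ depends on $N$ only through the parity of $N$, and $|\xi+M_*|>1$ if the chain is frustrated. At resonance, $\langle L|R\rangle=0$ for $\beta\neq0$.*

*Proof.* Take matrix elements of (1) between $\psi_{M+2}$ and $\psi_M$. Since $\langle\psi_{M+2}|s_j^+|\psi_M\rangle>0$,

$$
E_M=E_{M+2}\ \Longrightarrow\ \text{the chain is frustrated and }\xi+M+1=0. \tag{2}
$$

Suppose first that $\xi\notin\mathbb Z$. We claim that $E_M$ decreases strictly up to $M=M_*$ and increases strictly afterwards. For $\xi>0$ the value of $M_*$ is given below. The case $\xi<0$ follows by flipping all spins.

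| | $hk<0$ | $hk>0$ |
|---|---|---|
| $N$ even | $0$ | $\operatorname{sgn}(\xi-1)-1$ |
| $N$ odd | $1$ | $-1$ |

For $N=1$ the claim holds because $H=hk\xi\,\sigma^z$. For $N>1$, reflect the chain if necessary so that $h>0$, and put $\varepsilon=\operatorname{sgn}k$. Let $k\to\varepsilon\infty$ with $\xi$ fixed. Then $h$ stays positive and tends to $1/\xi$. By (2), no difference $E_{M+2}-E_M$ changes sign along the way.

In the limit the last spin freezes at $-\varepsilon$, so $E_M+|k|\to E'_{M+\varepsilon}$. Here the primed chain has $N-1$ sites, $h'=1/\xi$, $k'=-\varepsilon$ and $\xi'=\xi-\varepsilon$, and an empty sector has energy $+\infty$. Thus $M_*=M_*'-\varepsilon$, which reproduces the four entries of the table and proves the claim by induction.

For integer $\xi$, the weak inequalities persist by continuity from either side. Away from resonance, both sides give the same $M_*$, and the table gives $|\xi+M_*|>1$ in the frustrated cases. So (2) excludes $E_{M_*\pm2}=E_{M_*}$, and $E$ is simple.

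At resonance the two sides give ground sectors $M$ and $M+2$, and by (2) there are no others. The components of $R$ satisfy $(H-E)R_{M'}=-\beta\sigma_N^+R_{M'-2}$. They therefore vanish for $M'<M$, and $R_M$ is a multiple of $\psi_M$. Pairing the equation for $M+2$ with $\psi_{M+2}$ gives $R_M=0$. So $R$ lies in the sectors above $M$. In the same way $L$ lies in the sectors below $M+2$, and $\langle L|R\rangle=0$. ∎

From now on the chain is non-resonant and $\psi$ is the normalised ground state of $H$. For $\Omega\ge0$ let $G_\Omega=(H-E+\Omega)^{-1}$ on $\psi^\perp$. Put

$$
x=\xi+M_*,\qquad m=\langle\sigma_1^z\rangle,\qquad
\chi^\pm_\Omega=\langle\sigma_1^\mp G_\Omega\sigma_1^\pm\rangle,\qquad \chi^\pm=\chi_0^\pm,
$$

$$
u=\langle\sigma_1^-G_0s_N^+\rangle+\langle s_N^+G_0\sigma_1^-\rangle,\qquad D=(-1)^N\frac kh\,u .
$$

On the sectors $M_*\pm2$, the matrix $G_0=\int_0^\infty e^{-\tau(H-E)}d\tau$ has nonnegative entries, so $u\ge0$. Hence $D\ge0$ for a frustrated chain and $D\le0$ otherwise.

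**Lemma 2 (sum rules).** *With $e^\pm(m)=\big(-m\pm(1+m/h)\big)/(4h)$,*

$$
\chi^++\chi^-=-\frac m{2h}+D,\qquad \chi^\pm=e^\pm(m)+\frac{1\mp x}{2}\,D. \tag{3}
$$

*Proof.* If $A$ raises $S^z$ by $2$, then

$$
\langle[\sigma_1^-,A]\rangle=\langle\sigma_1^-G_0[H,A]\rangle+\langle[H,A]G_0\sigma_1^-\rangle .
$$

Take $A=S^+$ and $A=Y$. Using (1) and $[\sigma_1^-,Y]=1-\sigma_1^z(1/k+S^z)$, we get

$$
-m=2h(\chi^++\chi^--D),\qquad 1+\frac mh-mx=2h\big((x+1)\chi^++(x-1)\chi^-\big).
$$

Solving for $\chi^\pm$ gives (3). ∎

## 3. Slow rotations

**Lemma 3.**

(a) *For $\Omega\geq 0$ and integers $1\le n<N$,* $\displaystyle\ \chi_\Omega^++\chi_\Omega^-\ge-\frac m{2h}-\frac{1/n+\Omega n^2}{h^2}$.

(b) *For $j\le N-9$,* $\ \kappa_j:=\langle s_j^-s_{j+1}^+\rangle\ge1/C$.

(c) *If $k\sigma_N^z$ is replaced by any Hermitian operator at site $N$, the ground-state expectation of $\sigma_1^x$ is at most $C/N$ in absolute value.*

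*Proof.* Let $K_j=\sigma_j^x\sigma_{j+1}^x+\sigma_j^z\sigma_{j+1}^z$ and $J_j=\sigma_j^z\sigma_{j+1}^x-\sigma_j^x\sigma_{j+1}^z$. Rotating each spin $j$ about the $y$-axis by an angle $\theta_j$ changes bond $j$ by

$$
(\cos\delta_j-1)K_j+\sin\delta_j\,J_j,\qquad \delta_j=\theta_{j+1}-\theta_j. \tag{4}
$$

Let $B=\sum_ja_j\sigma_j^y$ with real $a_j$ and $a_N=0$. Expanding to second order in the rotation generated by $B$ gives

$$
\langle B(H-E)B\rangle=-2hma_1^2-2\sum_j(a_{j+1}-a_j)^2\langle K_j\rangle. \tag{5}
$$

(a) Take $a_j=\max(0,1-(j-1)/n)$ and $\phi=\frac{i}{2h}B\psi$. Then $\phi\perp\psi$ and $\|B\|\le n$. Completing the square and using (5),

$$
\begin{aligned}
\chi^+_\Omega+\chi^-_\Omega=\langle\sigma_1^xG_\Omega\sigma_1^x\rangle
&\ge2\operatorname{Re}\langle\psi|\sigma_1^x|\phi\rangle-\langle\phi|H-E+\Omega|\phi\rangle\\
&\ge-\frac mh-\frac{-2hm+4/n+\Omega n^2}{4h^2}.
\end{aligned}
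$$

(b) In (5), take $a_i=0$ for $i\le j$ and $a_i=(N-i)/(N-j-1)$ for $i>j$. The left side is nonnegative, so

$$
\langle\sigma_j^z\sigma_{j+1}^z\rangle-2\kappa_j=\langle K_j\rangle\le\frac2{N-j-1}\le\frac14 .
$$

Let $W=\frac12\sum_{i\le j}\sigma_i^z$ and $A=[H,W]=2(s_j^+s_{j+1}^--s_j^-s_{j+1}^+)$. The moments $\nu_p=\langle W(H-E)^pW\rangle$ are

$$
\nu_1=2\kappa_j,\qquad \nu_2=\langle A^*A\rangle=2-2\langle\sigma_j^z\sigma_{j+1}^z\rangle,\qquad \nu_3=\langle A^*[H,A]\rangle\le C.
$$

If $\kappa_j\le1/8$ then $\nu_2\ge1$, and Cauchy–Schwarz gives $1\le\nu_2^2\le\nu_1\nu_3\le C\kappa_j$.

(c) Take expectations in the modified ground state. The commutator of the Hamiltonian with $\sum_{i\le j}\sigma_i^y$ has zero expectation, so $\langle J_j\rangle=h\langle\sigma_1^x\rangle$ for all $j<N$. Take $\theta_j=\pm(j-1)\delta$ with $\delta=2\pi/(N-1)$. This fixes both boundary terms and cannot lower the energy. By (4), $|h\langle\sigma_1^x\rangle|\sin\delta\le2(1-\cos\delta)$. ∎

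Part (a) with $\Omega=0$ and $n=N-1$, together with (3), gives $D\ge-1/(h^2(N-1))$. Therefore

$$
u\le\frac1{|hk|(N-1)}\qquad\text{for an unfrustrated chain.} \tag{6}
$$

## 4. Lee–Yang monotonicity

Call a polynomial *stable* if it is identically zero, or has no zero with all variables in the open upper half-plane. Stability is preserved by products, identification of variables, differentiation, substitution of real numbers, and limits of bounded degree. These are standard consequences of the Gauss–Lucas and Hurwitz theorems [11, §2].

In particular, stability is preserved by the *contraction*

$$
p_0+p_1z+p_2w+p_3zw\ \longmapsto\ p_1+p_2,
$$

where the $p_i$ are polynomials in the other variables. Indeed, set $w=z$, differentiate, and set $z=0$.

Label basis vectors by their sets of up spins. The *symbol* of an operator $A$ is

$$
\sum_{S,T}A_{S,T}\prod_{j\in S}z_j\prod_{j\notin T}w_j=\operatorname{tr}\Big(A\prod_jV_j(z_j,w_j)\Big),
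\qquad V(z,w)=\begin{pmatrix}z&1\\ zw&w\end{pmatrix}.
$$

Call $A$ stable if its symbol is. Summing over a shared spin index is exactly a contraction. So products, tensor products and partial traces of stable operators are stable.

**Lemma 4.** *The following operators are stable:*

(i) *real $2\times2$ matrices with positive determinant;*

(ii) *$e^{i\epsilon Z}$, where $\epsilon\ge0$ and $Z=\alpha^2s^--\gamma^2s^++\alpha\gamma\,\sigma^z$ with $\alpha,\gamma\in\mathbb R$;*

(iii) *$e^{-\tau\vec\sigma_j\cdot\vec\sigma_{j+1}}$ for $\tau\ge0$.*

*Proof.* (i) If $\operatorname{Im}z>0$, the symbol vanishes only at $w=-(A_{11}z+A_{21})/(A_{12}z+A_{22})$, and there $\operatorname{Im}w<0$.

(ii) The symbol of $e^{i\epsilon s^-}$ is $z+w+i\epsilon$, which is stable. If $Z\ne0$, then $Z=gs^-g^{-1}$ for any $g\in SL_2(\mathbb R)$ with second column $(\gamma,\alpha)^T$. Now use (i).

(iii) The operator is proportional to $1+\lambda|\varphi\rangle\langle\varphi|$, where $\lambda\ge0$ and $\varphi=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$ in our basis. Its symbol is the quadratic form $q=(z_1+w_1)(z_2+w_2)+\lambda(z_1+z_2)(w_1+w_2)$. This form has only one positive square:

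$$
4q=(1+\lambda)(z_1+z_2+w_1+w_2)^2-(z_1+w_1-z_2-w_2)^2-\lambda(z_1+z_2-w_1-w_2)^2 .
$$

Suppose $q(p+ip')=0$ for real vectors $p,p'$, with all entries of $p'$ positive. Then $p$ and $p'$ are $q$-orthogonal and $q(p)=q(p')>0$. So $q$ is positive definite on a plane, a contradiction. ∎

We now vary the far field. Put

$$
H_{k,b,c}=\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}+h\sigma_1^z+k\sigma_N^z-b\,s_N^+-c\,s_N^- .
$$

Then $\bar H=H_{k,b,0}$ with $b=(-1)^N\beta$, and

$$
\lambda^{S^z/2}H_{k,b,c}\,\lambda^{-S^z/2}=H_{k,\lambda b,c/\lambda}. \tag{7}
$$

Call a real triple $(k,b,c)$ *admissible* if $b,c>0$, or if $b\ge0$, $c=0$ and $k\ne0$ is non-resonant. The spectrum is then real and its lowest point $E$ is simple. In the first case this follows from Perron–Frobenius, after making $b=c$ by (7). In the second it is Lemma 1.

Hence $E$ and the spectral projection $\Pi=\lim_{\tau\to\infty}e^{-\tau(H_{k,b,c}-E)}$ are analytic in a complex neighbourhood of each admissible triple. Write $\omega(O)=\operatorname{tr}(\Pi O)$. For a set of sites $I$ and for $\tau\ge0$, define

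$$
P_I=\omega\Big(\prod_{j\in I}V_j(z_j,w_j)\Big),\qquad
Q_\tau=\omega\Big(V_1(z,w)\,e^{-\tau(H_{k,b,c}-E)}\,V_1(z',w')\Big).
$$

The coefficients of $P_I$ are the expectations of products of matrix units, called elementary blocks in [1]. At admissible triples both polynomials have nonnegative coefficients, and the coefficients belonging to diagonal matrix units sum to $1$.

**Lemma 5.** *Let $F$ be $P_I$ or $Q_\tau$, with variables $y=(y_i)$. At an admissible triple, $F$ is stable. Moreover, wherever all the $y_i$ are positive, the functions $f_i=y_i\,\partial_{y_i}\log F$ satisfy*

$$
\partial_bf_i\ge0\ge\partial_cf_i,\qquad |\partial_kf_i|\le\partial_bf_i-\partial_cf_i . \tag{8}
$$

*Proof.* Consider

$$
H_{k,b,c}-i\epsilon Z_N=H_{k-i\epsilon\alpha\gamma,\ b-i\epsilon\gamma^2,\ c+i\epsilon\alpha^2}
$$

for small $\epsilon\ge0$. By Lemma 4 and Trotter's formula its semigroup is stable, and hence so is its projection $\Pi$. Now $P_I$ is the symbol of a partial trace of $\Pi$. Likewise $Q_\tau$ is the product of the symbols of $\Pi$ and of the semigroup, contracted at the sites $2,\dots,N$. So $F$ is stable for these perturbed parameters.

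As a function of one variable, with the others in the upper half-plane, $F$ has all its zeros in the closed lower half-plane. Hence $\operatorname{Im}(\partial_{y_i}F/F)\le0$ when all variables are in the upper half-plane. By continuity, $\operatorname{Im}f_i\le0$ at positive $y$, with equality for $\epsilon=0$. Differentiating at $\epsilon=0$ gives

$$
\gamma^2\partial_bf_i+\alpha\gamma\,\partial_kf_i-\alpha^2\partial_cf_i\ge0 .
$$

Take $(\alpha,\gamma)=(0,1)$, $(1,0)$ and $(1,\pm1)$. ∎

## 5. One number controls all correlations

**Proposition 6.** *For $N\ge\ell+8$ and any operator $O$ on the sites $1,\dots,\ell$,*

$$
|\langle O\rangle_\beta-\langle O\rangle|\le2^\ell\|O\|\,(e^{Cu}-1).
$$

*Proof.* Take $c=0$. By (7), the part of $P_I$ of degree $|I|+r$ is proportional to $b^r$, for all complex $b\ne0$. Continuity at $b=0$ excludes $r<0$. Thus

$$
P_I=\sum_{r\ge0}b^rP^{(r)},
$$

where $P^{(r)}$ is homogeneous of degree $|I|+r$ with nonnegative coefficients, and $P^{(0)}$ is the polynomial of $H$. In particular $\omega(s_j^-)=b\,u_j$ for numbers $u_j\ge0$. First-order perturbation theory gives $u_1=u$.

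At $b=0$ we have $\partial_bf_i=y_i\,\partial_{y_i}(P^{(1)}/P^{(0)})$. By (8), the ratio $P^{(1)}/P^{(0)}$ is therefore nondecreasing in every positive variable. Let $\rho_I$ be its value at $\mathbf 1=(1,\dots,1)$.

For a set $X$ of variables, let $\mu(X)$ be the coefficient of their product in $\sum_rP^{(r)}$. Let $|X|=|I|$. Starting from $\mathbf1$ and sending the variables in $X$ together to $+\infty$, we obtain

$$
\mu(X)\,\rho_I\le\sum_{y_i\notin X}\mu(X\cup\{y_i\}). \tag{9}
$$

If $\mu(X)=0$, this is trivial. We apply (9) twice.

First take $I=\{j,j+1\}$ and $X=\{z_j,w_j\}$. Then $\mu(X)=\kappa_j$, $\rho_I=(u_j+u_{j+1})/(1+2\kappa_j)$, and the right side of (9) is $u_j$. So $u_{j+1}\le(1+1/\kappa_j)u_j$. By Lemma 3(b), $u_j\le Cu$ for all $j\le\ell$.

Next take $I=\{1,\dots,\ell\}$, and sum (9) over all $X$ that contain exactly one variable from each site. These $\mu(X)$ sum to $1$, so

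$$
\rho_I\le2(u_1+\dots+u_\ell)\le Cu .
$$

Finally, consider $p(t)=\sum_rt^rP^{(r)}(\mathbf1)$. Up to the factor $t^\ell$, this is the stable polynomial $\sum_rP^{(r)}$ with all variables equal to $t$. Its coefficients are nonnegative and $p(0)>0$, so its zeros are real and negative. Thus $p(t)=p(0)\prod_a(1+r_at)$ with $r_a>0$ and $\sum_ar_a=\rho_I$. Also $p(0)\le2^\ell$, since $p(0)$ is the sum of the entries of a density matrix of size $2^\ell$.

Every matrix entry of $O$ is at most $\|O\|$ in absolute value. Hence

$$
|\langle O\rangle_\beta-\langle O\rangle|\le\|O\|\big(p(|\beta|)-p(0)\big)\le2^\ell\|O\|\big(e^{|\beta|\rho_I}-1\big).\qquad∎
$$

Together with (6), this proves the theorem for unfrustrated chains.

## 6. The frustrated chain

Let the chain be frustrated, and put $\Delta=N^{-1}\log N$. By Proposition 6, it remains to show that $u\le C\Delta^{1/4}$.

Here $D=|k/h|\,u$, and (3) gives

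$$
\frac{|x|-1}{2}\,D=\max_\pm\big(e^\pm(m)-\chi^\pm\big). \tag{10}
$$

By Lemma 1, $|x|-1$ is a positive constant. Since $\chi^\pm\ge0$, we already have $u\le C$.

To improve this bound, we compare with the unfrustrated chain with fields $(h,-k)$, whose quantities carry a tilde. Put $g^\pm(\tau)=\langle\sigma_1^\mp e^{-\tau(H-E)}\sigma_1^\pm\rangle$.

**Lemma 7.** *We have $|m-\tilde m|\le C\Delta$ and $|g^\pm(\tau)-\tilde g^\pm(\tau)|\le C\Delta$, uniformly in $\tau\ge0$.*

*Proof.* Join the two chains by the real symmetric Hamiltonians $H_{k',t,t}$, where $(k',t)$ runs along the segments

$$
(k,0)\to(k,1)\to(-k,1)\to(-k,0).
$$

We first show that $v=\omega(s_1^-)=\omega(s_1^+)$ satisfies

$$
0\le v\le C\min(t,1/N) \tag{11}
$$

along this path. The bound $C/N$ is Lemma 3(c). For the other bound, let $b,c>0$ and note that $P_{\{1\}}(y,y)=\omega(s_1^+)+y+\omega(s_1^-)y^2$. For this polynomial,

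$$
f_1+f_2=2-\frac1{\omega(s_1^-)\,y}+O(y^{-2})\qquad(y\to\infty).
$$

So by (8), $\omega(s_1^-)$ is nonincreasing in $c$. Comparing with $c=0$ gives $v\le tu$ on the first segment and $v\le t\tilde u$ on the last. Both $u$ and $\tilde u$ are bounded, and $t=1$ on the middle segment. This proves (11).

Now let $Q=Q_\tau$. Along the path, $\omega$ is a state and $\|e^{-\tau(H_{k',t,t}-E)}\|=1$, so the coefficients of $Q$ lie in $[0,1]$. Let $q_d$ be the sum of its coefficients of degree $d$. Then $q_1=q_3=2v$ and $q_2\ge1$. By stability, $\sum_dq_d\lambda^d$ has only real zeros, so Newton's inequalities give $q_0q_2\le q_1^2$ and $q_2q_4\le q_3^2$. Hence $q_d\le Cv$ for all $d\ne2$.

Let $y\in[1,2]^4$, so that $1\le Q(y)\le C$, and let $\mathcal E=\sum_iy_i\partial_{y_i}$. The quantity $\mathcal E^2\log Q$ is the variance of the degree of a term of $Q$, chosen with probability proportional to its value at $y$. Therefore

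$$
\mathcal E^2\log Q\le16\sum_d(d-2)^2q_d\le Cv .
$$

By (7), $Q_{k',\lambda b,c/\lambda}(y)=\lambda^{-2}Q_{k',b,c}(\lambda y)$. It follows that the functions $f_i=y_i\partial_{y_i}\log Q$ satisfy $(b\partial_b-c\partial_c)f_i=\mathcal Ef_i$.

The derivative $\dot f_i$ along the path is $\pm(\partial_b+\partial_c)f_i$ or $\pm\partial_kf_i$. So for $t>0$, (8) and (11) give

$$
\sum_i|\dot f_i|\le\sum_i(\partial_b-\partial_c)f_i=\frac{\mathcal E^2\log Q}{t}\le C\min\Big(1,\frac1{Nt}\Big).
$$

The integral of this bound along the path is at most $C\Delta$.

Write $Q$ and $\tilde Q$ for the polynomials at the two ends of the path. We have shown that $\log(Q/\tilde Q)$ has gradient $O(\Delta)$ on $[1,2]^4$. Thus $Q-\lambda\tilde Q=O(\Delta)$ on this cube, where $\lambda=Q(\mathbf1)/\tilde Q(\mathbf1)$.

The polynomial $Q-\lambda\tilde Q$ has degree at most one in each variable. Its coefficients are therefore fixed linear combinations of its values at the corners of the cube, and so are $O(\Delta)$. The diagonal coefficients sum to $1$ in both $Q$ and $\tilde Q$, which forces $\lambda=1+O(\Delta)$. Finally, $g^\pm(\tau)$ are coefficients of $Q$, and $m$ is a signed sum of four coefficients. ∎

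*End of the proof of the theorem.* Take $n=\lceil\Delta^{-1/4}\rceil$ and $\Omega=n^{-3}$. We use three estimates.

1. Since $\chi_\Omega^\pm=\int_0^\infty e^{-\Omega\tau}g^\pm(\tau)\,d\tau$, Lemma 7 gives $|\chi^\pm_\Omega-\tilde\chi^\pm_\Omega|\le C\Delta n^3\le C\Delta^{1/4}$.

2. The two differences $\tilde\chi^\pm-\tilde\chi^\pm_\Omega$ are nonnegative. By (3) and Lemma 3(a), their sum is at most $\tilde D+2/(h^2n)$. Since $\tilde D\le0$, each is at most $C\Delta^{1/4}$.

3. By Lemma 1, $\tilde x$ is bounded. So (3), (6) and Lemma 7 give $\tilde\chi^\pm=e^\pm(\tilde m)+O(1/N)=e^\pm(m)+O(\Delta)$.

Combining them,

$$
\chi^\pm\ge\chi_\Omega^\pm\ge e^\pm(m)-C\Delta^{1/4}.
$$

By (10), $u\le C\Delta^{1/4}$, and Proposition 6 completes the proof. ∎
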